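\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LGr}{\mathrm{LGr}}
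\newcommand{\Sp}{\mathrm{Sp}_+}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}

\title[Projective duality and finiteness of linear sections]{A note on projective duality and the finiteness of arbitrary linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved that, given a full exceptional collection, the Schur-finiteness of smooth linear sections of the expected dimension is invariant under homological projective duality. We show that classical projective duality often suffices. For every smooth variety of positive dual defect, and for two further classes of varieties, we express the motive of each linear section in terms of the dual variety. We also extend Tabuada's theorem to arbitrary linear sections and to Kimura-finiteness, assuming only that the ambient variety has the same finiteness property. Finally, we prove that all linear sections of $\Gr(2,6)$, $\LGr(3,6)$, and the spinor tenfold, however singular, are Schur-finite outside the codimension in which K3 surfaces occur.
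\end{abstract}

\maketitle

\section{Introduction and statement of results}
An object of a $\bbQ$-linear idempotent complete tensor category is {\em Schur-finite} when some Schur functor kills it. It is {\em Kimura-finite} when it is the sum of an object killed by an exterior power and an object killed by a symmetric power. The second property implies the first. In Voevodsky's category $\DM_{\mathrm{gm}}(k)_\bbQ$ both pass to sums, summands, tensor products, and duals, while only the first passes to cones; see \cite{AK,Kimura,Mazza}. One expects all motives to be Schur-finite and all Chow motives to be Kimura-finite. In what follows, {\em finite} means either of the two properties, with the same choice throughout a statement. We write $M(Z)$ for the rational motive of a scheme $Z$ and $E\tw{j}$ for $E(j)[2j]$. Unless stated otherwise, $k=\bbC$.

Let $X\to\bbP(V)$ be a morphism with $X$ smooth and projective, and set $S:=\bbP(V^\ast)$. A subspace $L\subset V^\ast$ determines the section $X_L:=X\times_{\bbP(V)}\bbP(L^\perp)$ and, for any $S$-scheme $Y$, the section $Y_L:=Y\times_S\bbP(L)$. Suppose that $Y$ is the homological projective dual (=HP-dual) of $X$ for a Lefschetz decomposition $\langle\bbA_0,\bbA_1(1),\ldots,\bbA_{i-1}(i-1)\rangle$. Tabuada \cite[Thm.~1.1]{Tabuada} proved that $M(X_L)$ and $M(Y_L)$ are then simultaneously Schur-finite, provided that $\bbA_0$ has a full exceptional collection and that $X_L$ and $Y_L$ are smooth of the expected dimension.

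\vspace{0.1cm}

{\it Question: Which of these hypotheses, the existence of an HP-dual included, are really needed?}

\vspace{0.1cm}

Our main result makes no use of derived categories. Let $X\subsetneq\bbP(V)$ be smooth, connected, and nondegenerate, of dimension $n$. Let $X^\vee\subset S$ be its classical dual variety, $\delta:=\mathrm{codim}(X^\vee)-1$ its dual defect, and $U:=S\setminus\mathrm{Sing}(X^\vee)$. We consider three situations:
\begin{itemize}
\item[(a)] $\delta>0$. In this case $n+\delta$ is an even number $2m$.
\item[(b)] $\delta=0$, $n=2m$, and the hyperplane section over the generic point $\eta$ of $X^\vee$ carries a flat family of $m$-dimensional subvarieties which pass through its node and are smooth there. The base of this family is required to be geometrically irreducible over $\eta$.
\item[(c)] $\delta=0$, $n=2m+1$, and the vanishing cohomology of a very general hyperplane section contains a nonzero algebraic class.
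\end{itemize}
In cases (a)-(b), let $Y:=X^\vee\cap U$ and let $\rho$ be the trivial representation of the trivial group $G$. In case (c), let $\rho$ be the vanishing cohomology and $G$ its monodromy group, which is finite (see \S\ref{sec:PD}); let $Y\to U$ be the corresponding normal Galois cover, branched along $X^\vee$. When $\bbP(L)\subset U$, we set
$$\IM_L:=(M(Y_L)\otimes\rho)^G\,.$$
In cases (a)-(b) this is simply the motive of $X^\vee\cap\bbP(L)$. For arbitrary $L$, we define $\IM_L$ in \S\ref{sub:IC} by means of the motivic intersection complex of $(Y,\rho)$. It is a summand of $M(\overline{Y}_L)$ for every smooth projective compactification $\overline{Y}\to S$ of $Y$.

\begin{theorem}[Projective duality]\label{thm:PD}
In each of the cases (a)-(c), the motivic intersection complex of $(Y,\rho)$ exists. Moreover, there is a summand $K$ of $M(X)$ such that, for every subspace $L\subset V^\ast$ of dimension $r\geq1$,
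\begin{equation}\label{eq:main}
M(X_L)\tw{r-1}\oplus M(X\times\bbP^{r-2})\simeq\IM_L\tw{m}\oplus\big(K\otimes M(\bbP^{r-1})\big)\,.
\end{equation}
In cases (a)-(b), $K$ is the motive of a smooth hyperplane section. In particular, if $M(X)$ is finite, then $M(X_L)$ is finite if and only if $\IM_L$ is finite.
\end{theorem}

The sections in Theorem \ref{thm:PD} may be singular or of excess dimension. We now list some homogeneous varieties to which it applies; their motives are of Tate type. The facts we use about their dual varieties can be found in \cite{LM}.

\subsection*{Grassmannians of lines, the spinor tenfold, and $\LGr(3,6)$}
The Grassmannians $\Gr(2,2j+1)$, $j\geq2$, and the spinor tenfold $\Sp(5,10)\subset\bbP^{15}$ have defect $2$ and $4$, so they satisfy (a). The Grassmannians $\Gr(2,2j)$, $j\geq 2$, satisfy (b): for a skew form $\omega$ of corank $2$, take the spaces $\bbP^{2j-2}$ of planes containing a given line of $\ker(\omega)$. The variety $\LGr(3,6)$ also satisfies (b). It has a chart $(1,a,a^\#,\det a)$, where $a$ is a symmetric $3\times3$ matrix and $a^\#$ its adjugate. A general hyperplane tangent at the origin has equation $\mathrm{tr}(\beta a^\#)+c\det a=0$, with $\beta$ nondegenerate. It contains the threefold $\{av=0\}$, formed by the Lagrangians through $v$, exactly when $v$ lies on the conic defined by $\beta$. Thus, Theorem \ref{thm:PD} covers the five (Lagrangian) Grassmannians and spinor varieties treated in \cite{Tabuada}.

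\subsection*{The Cayley plane}
The variety $E_6/P_1\subset\bbP^{26}$ has a chart $(1,a,\gamma(a))$, where $a\in\bbC^{16}$ is a half-spinor and $\gamma\colon\bbC^{16}\to\bbC^{10}$ is quadratic. The octonionic lines through the origin are the eightfolds $\{v\cdot a=0\}$, with $v\in\bbC^{10}$ isotropic, and $\gamma$ maps such an eightfold onto $\bbC v$. A general tangent hyperplane $\langle\beta,\gamma(a)\rangle=0$ contains those with $\langle\beta,v\rangle=0$. They are parametrized by an irreducible quadric, so (b) holds. The dual variety is a cubic whose singular locus has dimension $16$.

\subsection*{Varieties of odd dimension}
If $n$ is odd and $\delta=0$, a vanishing cycle has square $\pm2$ and is hence nonzero. Therefore (a) or (c) holds whenever $n$ is odd and a torus acts on the general hyperplane section with finitely many fixed points. This applies to the adjoint variety of every simple Lie algebra.

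It also applies to $\Gr(3,6)$, $\Sp(6,12)$, and $E_7/P_7$. Here a general hyperplane is conjugate to the one given by the sum of the highest and lowest weight coordinates. The identity component of the kernel of the highest weight preserves it and has the same fixed points on $X$ as the maximal torus. All but two of these lie on the hyperplane. Comparing Euler characteristics, we get $\dim\rho=b_{2m}(X)-2=1$. Hence $Y$ is the double cover branched along the quartic $X^\vee$, whose singular locus has codimension at least $5$ in $S$.

\begin{corollary}\label{cor:examples}
The motive of every transverse linear section of codimension $r$ is Kimura-finite in the following cases:
\begin{itemize}
\item[(i)] the Cayley plane, with $r\leq5$ or $r=7$;
\item[(ii)] $\Gr(3,6)$, $\Sp(6,12)$, and $E_7/P_7$, with $r\leq4$;
\item[(iii)] every adjoint variety, with $r\leq2$;
\item[(iv)] $\Gr(2,6)$, $\LGr(3,6)$, and $\Sp(5,10)$, with $r\leq n-3$.
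\end{itemize}
\end{corollary}
Indeed, for general $L$ we have $\bbP(L)\subset U$ and $Y_L$ is smooth. It has dimension $\leq1$, or is a del Pezzo surface, a Fano threefold, or a cubic fivefold. All of these are Kimura-finite \cite{Kimura,GG,Vial}. By specialization of cycles \cite[\S20.3]{Fulton}, Kimura-finiteness passes from the general transverse section to all of them. Item (iv) is largely contained in \cite{Tabuada}; we record it for later use.

\subsection*{Homological projective duality}
When an HP-dual is available, no condition on $L$ is needed, and $X\to\bbP(V)$ need not be an embedding.

\begin{theorem}[HPD-invariance]\label{thm:HPD}
Let $X\to\bbP(V)$ and $Y\to S$ be HP-dual smooth projective schemes over a perfect field, and let $L\subset V^\ast$ be any subspace. Each of the motives $M(X_L)$ and $M(Y_L)$ is a summand of a finite sum of twists $\tw{j}$ of the other one and of $M(X)$. In particular, if $M(X)$ is finite, then $M(X_L)$ is finite if and only if $M(Y_L)$ is finite.
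\end{theorem}

Let $\NC(Z)$ be the rational noncommutative Chow motive of $\perf(Z)$. The ``only if'' part of the next result, and its analogue for Schur-finiteness, are proved in \cite[Thm.~2.1]{CvsNC}.

\begin{proposition}\label{prop:nc}
Let $Z$ be smooth and projective over a perfect field. Then $M(Z)$ is Kimura-finite if and only if $\NC(Z)$ is Kimura-finite.
\end{proposition}

If $\bbA_0$ has a full exceptional collection, then $\NC(X)$ is a summand of a sum of unit objects, and so $M(X)$ is Kimura-finite. Hence Theorem \ref{thm:HPD} contains \cite[Thm.~1.1]{Tabuada}. The variant of that theorem with a noncommutative HP-dual also extends to Kimura-finiteness: use Proposition \ref{prop:nc} in place of \cite[Prop.~3.5]{Tabuada}.

\subsection*{Singular sections}
The applications in \cite{Tabuada} concern smooth sections. The next result has no smoothness or transversality assumption.

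\begin{theorem}\label{thm:all}
The motive $M(X_L)$ is Schur-finite in the following cases:
\begin{itemize}
\item[(i)] $X=\Gr(2,5)$ and $L$ is arbitrary;
\item[(ii)] $X$ is $\Gr(2,6)$, $\LGr(3,6)$, or $\Sp(5,10)$, and $L$ is any subspace with $\dim L\neq\dim X-2$.
\end{itemize}
\end{theorem}

\begin{remark}[What is not proved]
\begin{itemize}
\item[(i)] Removing the hypothesis on $M(X)$ from the last assertion of Theorem \ref{thm:PD} or \ref{thm:HPD} would settle the finiteness conjecture for every smooth projective variety $Z$. To see this, take $X=Z\times\bbP^a$ in a Segre embedding, with $a>\dim Z>0$. Its HP-dual parametrizes the pairs $(z,H)$ with $\{z\}\times\bbP^a\subset H$; see \cite[\S8]{HPD}. The image of this variety in $S$ contains $X^\vee$ and has codimension $\geq2$. For a general $L$ of dimension $1$, the dual section is therefore empty, while $X_L$ is a projective bundle over $Z$.
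\item[(ii)] In the codimension excluded from Theorem \ref{thm:all}(ii), the general section is a K3 surface of degree $14$, $16$, or $12$. We have not been able to settle this case.
\item[(iii)] In cases (a)-(c) the hyperplane sections have finite monodromy. We do not know whether this topological condition alone yields a formula like \eqref{eq:main}.
\end{itemize}
\end{remark}

\begin{remark}[Related work]
The cohomological model for Theorem \ref{thm:PD} is Brylinski's Radon transform \cite{Brylinski}, recently applied to varieties of positive defect by Fedorov \cite{Fedorov}. Laterveer \cite{Laterveer} related the Chow motives of smooth dual sections of Grassmannians of lines and Pfaffian varieties, and deduced cases of Kimura-finiteness. Kuznetsov \cite{Spinor} computed the motives of the transverse sections of the spinor tenfold of dimension $\geq5$.

Several of our tools are borrowed. Lemma \ref{lem:Cayley} is a form of the Cayley trick; compare with \cite{Jiang}. Lemma \ref{lem:rigid}(ii) is the computation underlying Voisin's spreading method \cite{Voisin}. Lemma \ref{lem:square} uses the blow-up of Kiem and Li \cite{KL}. The passage from kernels to motives in \S\ref{sec:HPD} is a relative version of the one in \cite{Orlov,Tabuada}.
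\end{remark}

\section{Preliminaries}
In \S\ref{sub:base}-\ref{sub:universal} the field $k$ is only assumed perfect. Chow groups have rational coefficients.

\subsection{Motives over a base}\label{sub:base}
For a quasi-projective $k$-scheme $T$, let $\DM(T)$ be the category of constructible Beilinson motives \cite{CD}. Given $p\colon A\to T$, set $h_T(A):=p_!\one$. This construction commutes with base change, ignores nilpotents, and satisfies localization and the projective bundle formula. Over $k$ we write $h(A)$; for $A$ proper, this is the dual of $M(A)$. The pull-back to $T$ of a motive $K$ over $k$ is denoted by $K_T$ and called {\em constant}.

Let $A$ and $B$ be smooth over $k$ and projective over $T$. By Jin \cite{Jin}, we have
\begin{equation}\label{eq:Jin}
\Hom(h_T(A),h_T(B)\tw{j})\simeq\CH_{\dim B-j}(A\times_TB)\,,
\end{equation}
compatibly with restriction to open subsets of $T$. Composition is given by the usual formula $p_{AC\ast}(p_{AB}^\ast\alpha\cdot p_{BC}^\ast\beta)$, the product being taken with supports. A {\em Chow motive over $T$} is a summand of a finite sum of such objects $h_T(A)\tw{j}$. By taking closures of cycles, one sees that a morphism between the restrictions of two Chow motives to an open subset always extends to $T$.

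\subsection{The universal hyperplane section}\label{sub:universal}
Let $\iota\colon\cX\hookrightarrow X\times S$ be the incidence divisor. It is a projective bundle over $X$, hence smooth. Let $\pi\colon\cX\to S$ be the projection, $\cH:=h_S(\cX)$, and $\zeta$ the hyperplane class of $S$. Given $L$ of dimension $r\geq1$, let $R_L\colon\DM(S)\to\DM(k)$ be restriction to $\bbP(L)$ followed by push-forward. We have $R_L(h_S(A))\simeq h(A_L)$ and $R_L(K_S)\simeq K\otimes h(\bbP^{r-1})$.

\begin{lemma}\label{lem:Cayley}
We have $R_L(\cH)\simeq h(X\times\bbP^{r-2})\oplus h(X_L)\tw{1-r}$, where $\bbP^{-1}=\emptyset$.
\end{lemma}
\begin{proof}
The map $\cX_L\to X$ is a $\bbP^{r-2}$-bundle over $X\setminus X_L$ and a $\bbP^{r-1}$-bundle over $X_L$. By localization, the cone of
$$u:=(1,\zeta,\ldots,\zeta^{r-2})\colon\textstyle\bigoplus_{j=0}^{r-2}\one_X\tw{-j}\longrightarrow h_X(\cX_L)$$
is therefore $h_X(X_L)\tw{1-r}$. It remains to show that $u$ has a left inverse.

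Let $H$ be the hyperplane class of $X$. The line bundle $\cO(1,1)$ on $P:=X\times\bbP(L)$ is trivial outside $\cX_L$. So its Chern class $H+\zeta\colon\one_P\to\one_P\tw{1}$ factors through $h_P(\cX_L)$. Pushing forward to $X$, we obtain $v\colon h_X(\cX_L)\to h_X(P)\tw{1}$ such that $vu$ sends $\zeta^j$ to $\zeta^{j+1}+H\zeta^j$. After projection onto the summands indexed by $\zeta,\ldots,\zeta^{r-1}$, the matrix of $vu$ is unitriangular, hence invertible.
\end{proof}

\subsection{Intersection complexes}\label{sub:IC}
Let $(Y,\rho)$ be as in Theorem \ref{thm:PD}. Adapting Wildeshaus \cite{Wildeshaus}, we call {\em motivic intersection complex} of $(Y,\rho)$ a Chow motive $\IC$ over $S$ with two properties: $\IC|_U\simeq(h_U(Y)\otimes\rho)^G$, and every endomorphism of $\IC$ which vanishes on $U$ is nilpotent.

Suppose that $\IC|_U$ is a summand of $N|_U$, where $N$ is a Chow motive over $S$. The inclusion and the projection extend to $S$, and their composition is a unipotent endomorphism of $\IC$. So $\IC$ is a summand of $N$; for instance, of $h_S(\overline{Y})$. The same argument shows that $\IC$ is unique up to isomorphism. We define $\IM_L$ as the dual of $R_L(\IC)$. For $\bbP(L)\subset U$ this agrees with the earlier definition.

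\section{Proof of Theorem \ref{thm:PD}}\label{sec:PD}
Set $E:=(h_U(Y)\otimes\rho)^G\tw{-m}$. The proof rests on two propositions.

\begin{proposition}\label{prop:summand}
In cases (a)-(c), $E$ is a non-constant summand of $\cH|_U$, and $\End(E)=\bbQ$.
\end{proposition}

\begin{proposition}\label{prop:split}
Let $E$ be any non-constant summand of $\cH|_U$ with $\End(E)=\bbQ$. Then $\cH\simeq\cR\oplus K'_S$, where $K'$ is a summand of $h(X)$, $\cR|_U\simeq E$, and every endomorphism of $\cR$ which vanishes on $U$ is nilpotent.
\end{proposition}

Granting these, $\IC:=\cR\tw{m}$ is the motivic intersection complex of $(Y,\rho)$. Apply $R_L$ to $\cH\simeq\IC\tw{-m}\oplus K'_S$, use Lemma \ref{lem:Cayley}, and dualize. This gives \eqref{eq:main}, with $K$ the dual of $K'$. In cases (a)-(b) the motive $E$ vanishes outside $X^\vee$, so $K'$ is the fiber of $\cH$ at any point outside $X^\vee$. This proves the theorem.

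\begin{lemma}\label{lem:rigid}
Let $T\subset S$ be a nonempty open subset.
\begin{itemize}
\item[(i)] An endomorphism of $h(X)_T$ which vanishes at one point is nilpotent. Every summand of $h(X)_T$ is isomorphic to $K'_T$ for some summand $K'$ of $h(X)$.
\item[(ii)] Every endomorphism of $\cH|_T$ is of the form $\lambda\,\id+f$, where $\lambda\in\bbQ$ and $f$ factors through $h(X)_T$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:Jin}, each endomorphism can be written as $\sum_j\phi_j\zeta^j$, with $\phi_j\in\CH^{n-j}(X\times X)$. Its fiber at any point is $\phi_0$. Since composition is $\zeta$-linear, the endomorphisms with $\phi_0=0$ form a nilpotent ideal. An idempotent is congruent modulo this ideal to the constant idempotent $\phi_0$, and hence conjugate to it.

(ii) We may assume $T=S$. Then $\End(\cH)=\CH_{\dim\cX}(\cX\times_S\cX)$. The preimage of the diagonal under $\cX\times_S\cX\to X\times X$ is the diagonal of $\cX$, which is irreducible of dimension $\dim\cX$. Its complement is a projective subbundle of $(X\times X\setminus\Delta_X)\times S$, because two distinct points impose independent conditions on hyperplanes. By localization and the projective bundle formula, every class is thus a multiple of the diagonal plus the refined pull-back of a class $\phi$ on $X\times X\times S$. This pull-back is the composition
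$$\cH\xrightarrow{\iota_\ast}h(X)_S\tw{1}\xrightarrow{\phi}h(X)_S\xrightarrow{\iota^\ast}\cH\,,$$
which factors through $h(X)_S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Write the projector onto $E$ as $e=\lambda\,\id+f$, as in Lemma \ref{lem:rigid}(ii). If $\lambda$ were zero, $E$ would be a summand of $h(X)_U$, hence constant. So $\lambda\neq0$, and $e(1-e)=0$ gives $1-e=-\lambda^{-1}f(1-e)$. The complement of $E$ is therefore a summand of $h(X)_U$. By Lemma \ref{lem:rigid}(i), we get $\cH|_U\simeq E\oplus K'_U$.

Extend the inclusion of $K'_U$ and the projection onto it to morphisms $i\colon K'_S\to\cH$ and $p\colon\cH\to K'_S$. By Lemma \ref{lem:rigid}(i), $pi$ is unipotent. Hence $\cH\simeq\cR\oplus K'_S$ with $\cR:=\ker(p)$, and $\cR|_U\simeq E$.

Any endomorphism of $\cR$ has the form $\theta=\mu\,\id+\beta\alpha$, with $\alpha\colon\cR\to h(X)_S$ and $\beta\colon h(X)_S\to\cR$. The scalar $(\beta\alpha)|_U$ is zero, for otherwise $E$ would be constant. Thus $(\alpha\beta)^2$ vanishes on $U$. By Lemma \ref{lem:rigid}(i), $\alpha\beta$ is nilpotent, and so is $\beta\alpha$. If $\theta|_U=0$, then $\mu=0$ and $\theta$ is nilpotent.
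\end{proof}

For Proposition \ref{prop:summand}, we need a cycle with nonzero self-intersection. The following lemma reduces this to a local condition at one point.

\begin{lemma}\label{lem:square}
Let $W$ be a smooth variety of dimension $2m\geq2$, $t$ a regular function on $W$, and $C\subset t^{-1}(0)$ a complete subvariety of dimension $m$. Assume that exactly one critical point $w$ of $t$ lies on $C$, and that $C$ is smooth at $w$. Then $(-1)^m\deg(C\cdot C)>0$.
\end{lemma}
\begin{proof}
Set $\Theta:=T_W|_C$. By definition \cite[\S8.1]{Fulton}, $C\cdot C=0_\Theta^![N]$, where $N\subset\Theta$ is the normal cone of the diagonal in $C\times C$. As $t$ vanishes on $C$, the linear form $dt\colon\Theta\to\cO_C$ vanishes on $N$.

Let $\sigma\colon\widetilde{C}\to C$ be the blow-up of the ideal $dt(\Theta)$, which is cosupported at $w$, and let $D$ be the exceptional divisor. We obtain an exact sequence of vector bundles
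$$0\longrightarrow F\longrightarrow\sigma^\ast\Theta\longrightarrow\cO(-D)\longrightarrow0\,.$$
Near $w$, the cone $N$ is the subbundle $T_C$. Hence $\widetilde{N}:=N\times_C\widetilde{C}$ lies in $F$, its cycle pushes forward to $[N]$, and it agrees with $\sigma^\ast T_C$ near $D$. The excess intersection formula yields
$$\deg(C\cdot C)=-\deg\big(D\cdot0_F^![\widetilde{N}]\big)=-\int_Dc_{m-1}(F/\sigma^\ast T_C)\,.$$
The bundles $\sigma^\ast\Theta$ and $\sigma^\ast T_C$ are trivial on $D$. So the total Chern class of $F/\sigma^\ast T_C$ on $D$ is $(1+\xi)^{-1}$, where $\xi:=c_1(\cO_D(-D))$ is ample. We conclude that $\deg(C\cdot C)=(-1)^m\int_D\xi^{m-1}$, and the integral is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:summand} in cases (a)-(b)]
Here $Y$ is smooth, connected, and closed in $U$. So $\End(E)=\bbQ$, and $E$ is non-constant because it has both zero and nonzero fibers.

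We have $\dim\cX-m=\dim Y+m$. By \eqref{eq:Jin}, a cycle $\Gamma$ of this dimension on $\pi^{-1}(Y)$ defines morphisms $E\to\cH|_U\to E$. Their composition is the scalar $\pi_\ast(\Gamma\cdot\Gamma)\in\CH_{\dim Y}(Y)=\bbQ$, the product being taken in $\cX$. It suffices to find $\Gamma$ for which this scalar is nonzero.

Let $y\in Y$ be general, $X_y$ the corresponding hyperplane section, and $P_y$ its singular locus. The image of $d\pi$ at $(z,y)$ is $T_yS$ if $z\notin P_y$, and is the hyperplane $T_y(z^\perp)$ if $z\in P_y$. By the biduality theorem, $P_y$ is a linear space of dimension $\delta$, and $z\mapsto T_y(z^\perp)$ is a bijection from $P_y$ onto the set of hyperplanes containing $T_yY$.

Let $T\subset U$ be a smooth locally closed subvariety of dimension $\delta+1$ which meets $Y$ only at $y$, and transversally. By the preceding paragraph, $W:=\pi^{-1}(T)$ is smooth of dimension $2m$. Refined Gysin maps commute with products and with proper push-forward, so our scalar equals $\deg(\Gamma_y\cdot\Gamma_y)$, computed in $W$. Given $w\in P_y$, choose, after shrinking $T$, a function $t$ on $T$ with $t(y)=0$ and $\ker(d_yt)=T_yT\cap T_y(w^\perp)$. Then $w$ is the only critical point of $t\circ\pi$ on $X_y$. By Lemma \ref{lem:square}, we have $\deg(C\cdot C)\neq0$ for every $m$-dimensional subvariety $C\subset X_y$ which contains some point of $P_y$ as a smooth point.

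In case (b), choose a closed point of the base of the given family, of degree $d$ over $\eta$, and let $\Gamma$ be the closure of the corresponding cycle. Since the base is geometrically irreducible, $\Gamma_y$ is algebraically equivalent on $X_y$ to $dC$, where $C$ is a member of the family. The scalar is $d^2\deg(C\cdot C)\neq0$.

In case (a), we use a theorem of Ein \cite[\S2]{Ein} (see also \cite[Prop.~3.1]{IR}): for $y$ general, every line $\ell\subset P_y$ has normal bundle
$$N_{\ell/X}\simeq\cO^{\oplus(n-\delta)/2}\oplus\cO(1)^{\oplus(m-1)}\,.$$
Fix $x\in P_y$. The lines in $X$ through $x$ form a closed subscheme of $\bbP(V/x)$. Since $h^0(N_{\ell/X}(-1))=m-1$ and $h^1(N_{\ell/X}(-1))=0$, this subscheme is smooth of dimension $m-1$ along the space $\bbP^{\delta-1}$ of lines contained in $P_y$. Let $C$ be the cone with vertex $x$ over the unique component containing this $\bbP^{\delta-1}$. It has dimension $m$. It lies in $X$ and in the embedded tangent space at $x$, hence in $X_y$. Finally, it contains $P_y$ and is smooth along the nonempty set $P_y\setminus\{x\}$. So $\deg(C\cdot C)\neq0$.

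The linear space $P_\eta$ over the generic point of $Y$ has a rational point. The construction of $C$ can therefore be performed over $\eta$, and we take $\Gamma$ to be the closure of the resulting cone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:summand} in case (c)]
The monodromy representation $\rho$ is absolutely irreducible, by \cite[Cor.~5.5]{Deligne} and the hard Lefschetz theorem. Its algebraic classes form a nonzero subrepresentation, so all its classes are algebraic. A cycle on the geometric generic fiber is defined over a finite extension of $\bbC(S)$. Hence $G$ is finite. The cover $Y$ is smooth because its branch divisor $X^\vee\cap U$ is smooth.

The components of $Y\times_UY$ are the graphs of the elements of $G$. So $\End(h_U(Y))=\bbQ[G]$ and $\End(E)=\bbQ$. The fiber of $E\tw{m}$ is $\one^{\oplus\dim\rho}$ outside $X^\vee$. At a general point of $X^\vee$ it is $\one^{\oplus(\dim\rho-1)}$, since the local monodromy is a reflection. Thus $E$ is non-constant.

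Let $\gamma\in\rho$ be a vanishing cycle, so that $\gamma^2=\pm2$. Represent it by an algebraic cycle, average over the conjugates of this cycle over $\bbC(Y)$, and take the closure. We get a cycle on $\cX\times_SY$ of dimension $\dim Y+m=\dim\cX-m$. It defines morphisms $h_U(Y)\tw{-m}\to\cH|_U\to h_U(Y)\tw{-m}$. Computing over a general point of $U$, we find that their composition is $\sum_{g\in G}(\gamma\cdot g\gamma)\,g$. By the Schur orthogonality relations, this is $|G|\gamma^2/\dim\rho$ times a primitive idempotent of type $\rho$. The image of this idempotent is isomorphic to $E$, which is hence a summand of $\cH|_U$.
\end{proof}

\section{Proof of Theorem \ref{thm:HPD} and Proposition \ref{prop:nc}}\label{sec:HPD}
Given smooth projective $k$-schemes $A$ and $B$ over $S$, let $K_S(A,B)$ be the Grothendieck group of perfect complexes on $A\times B$ supported on $A\times_SB$. Under convolution, these groups form a category. The localized Chern character gives maps
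$$K_S(A,B)\longrightarrow\CH_\ast(A\times_SB)=\textstyle\bigoplus_j\Hom(h_S(A),h_S(B)\tw{j})\,,\qquad\cE\mapsto\mathrm{ch}(\cE)\,\mathrm{td}(B)\,.$$
They preserve identities and composition, because the localized Chern character is multiplicative, commutes with pull-back, and satisfies Riemann-Roch \cite[Ch.~18]{Fulton}. Taking components of degree zero, we obtain the following principle:
\begin{itemize}
\item[$(\ast)$] If the identity of $K_S(A,A)$ is a sum of classes, each of which factors through $B$ or $B'$, then $h_S(A)$ is a summand of a finite sum of twists of $h_S(B)$ and $h_S(B')$.
\end{itemize}

By the definition of HP-duality \cite[\S5 and Def.~6.1]{HPD}, there is a semi-orthogonal decomposition $\perf(\cX)=\langle\cD_0,\ldots,\cD_{i-1}\rangle$ of the following form. The category $\cD_0$ is the image of a fully faithful functor $\Phi\colon\perf(Y)\to\perf(\cX)$ whose kernel is supported on $Y\times_S\cX$. For $j\geq1$, the functor $\iota^\ast$ is an equivalence from $\bbA_j(j)\boxtimes\perf(S)$ onto $\cD_j$.

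Let $\Pi_j$ be the endofunctor of $\perf(\cX)$ obtained by composing the inclusion of $\cD_j$ with its right adjoint. Let $P_j$ be the analogous endofunctor of $\perf(X)$ attached to $\bbA_j(j)$. Then
$$\Pi_0=\Phi\circ\Phi^!\,,\qquad\Pi_j=\iota^\ast\circ(P_j\boxtimes\id)\circ\iota_\ast\quad(j\geq1)\,.$$
These functors and the counits $\Pi_j\to\id$ lift to the dg enhancements, and so come from kernels and morphisms of kernels \cite{Toen}. Each of $\Phi$, $\Phi^!$, $\iota^\ast$, $\iota_\ast$, and $P_j\boxtimes\id$ has a kernel supported on the relevant fiber product over $S$.

Since $\Phi^!\circ\Phi\simeq\id$, the principle $(\ast)$ shows that $h_S(Y)$ is a summand of a sum of twists of $\cH$. Conversely, the cone of $\Pi_j\to\id$ sends $\langle\cD_0,\ldots,\cD_j\rangle$ into $\langle\cD_0,\ldots,\cD_{j-1}\rangle$. The composition of all these cones is thus zero, and we obtain
$$(1-[\Pi_0])\circ(1-[\Pi_1])\circ\cdots\circ(1-[\Pi_{i-1}])=0\quad\text{in }K_S(\cX,\cX)\,.$$
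Expanding, we write the identity as a sum of classes which factor through $Y$ or $X\times S$. By $(\ast)$, $\cH$ is a summand of a sum of twists of $h_S(Y)$ and $h(X)_S$.

For $L\neq0$, Theorem \ref{thm:HPD} follows by applying $R_L$ to these two conclusions, using Lemma \ref{lem:Cayley}, and dualizing. The case $L=0$ is trivial. \qed

\begin{proof}[Proof of Proposition \ref{prop:nc}]
Let $\mathfrak{h}$ be the Chow motive of $Z$; it is Kimura-finite if and only if $M(Z)$ is. By \cite[Thm.~1.1]{CvsNC}, we may regard $\NC(Z)$ as the image of $\mathfrak{h}$ in the idempotent completion of the orbit category of Chow motives modulo Tate twists. In particular, its endomorphism ring is the graded ring $R:=\bigoplus_j\Hom(\mathfrak{h},\mathfrak{h}(j))$. On this category, $\ell$-adic cohomology defines a tensor functor $H$ to super vector spaces.

Suppose that $\NC(Z)$ is Kimura-finite, and let $p=\sum_jp_j\in R$ be the projector onto its even part. The ideal $I:=\ker(H|_R)$ is nilpotent by \cite[Prop.~9.1.14]{AK}. As $H(p)$ is the projector onto even cohomology and $H(p_j)$ shifts degrees by $2j$, we have $p\equiv p_0$ modulo $I$. So $p_0^2-p_0\in I$, and there is an idempotent $p'\in\bbQ[p_0]\subset\End(\mathfrak{h})$ congruent to $p$ modulo $I$. The idempotents $p$ and $p'$ are conjugate in $R$. Since the functor to the orbit category is faithful, the images of $p'$ and $1-p'$ on $\mathfrak{h}$ are killed by an exterior and a symmetric power, respectively. The converse holds because tensor functors preserve Kimura-finiteness.
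\end{proof}

\section{Proof of Theorem \ref{thm:all}}
Call a quasi-projective scheme $Z$ {\em good} if $h(Z)$ is Schur-finite. If two among a scheme, a closed subscheme, and its complement are good, then so is the third. Consequently, the following are good: schemes of dimension $\leq1$; surfaces whose two-dimensional components are ruled; projective bundles and cones over good schemes; and quadrics. Here and below, {\em ruled} means birationally ruled. We start with three lemmas, the first of which is classical.

\begin{lemma}\label{lem:degree}
An irreducible surface of degree $d$ which spans $\bbP^s$ and is not ruled satisfies $d\geq2s-2$.
\end{lemma}
\begin{proof}
On a resolution, the canonical class has nonnegative degree on a general hyperplane section $C$. So $d\leq2g(C)-2$, and Clifford's theorem gives $s\leq h^0(\cO_C(1))\leq d/2+1$.
\end{proof}

Given a morphism $\psi\colon F\to E$ of vector bundles on a scheme $B$, let $Z(\psi)\subset\bbP(F)$ be the scheme of lines killed by $\psi$. When $B$ is an irreducible threefold, a {\em jumping surface} is an irreducible surface along which the rank of $\psi$ is less than its generic rank.

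\begin{lemma}\label{lem:linear}
The scheme $Z(\psi)$ is good if $\dim B\leq2$ and the two-dimensional components of $B$ are ruled. It is also good if $B$ is a good irreducible threefold and all jumping surfaces are ruled.
\end{lemma}
\begin{proof}
Each rank stratum of $B$ is good, and $Z(\psi)$ is a projective bundle over it.
\end{proof}

\begin{lemma}\label{lem:quadrics}
Let $\Sigma$ be a vector space of quadratic forms on $\bbC^6$ with $\dim\Sigma\neq3$. Then its base locus $Z\subset\bbP^5$ is good. In particular, every intersection of quadrics in $\bbP^s$, $s\leq4$, is good.
\end{lemma}
\begin{proof}
Suppose that $\dim Z\leq2$, and let $W$ be a two-dimensional component, spanning $\bbP^s$. It is a component of the intersection of $\bbP^s$ with $s-2$ general members of $\Sigma$, so $\deg W\leq2^{s-2}$. If $W$ is not ruled, Lemma \ref{lem:degree} forces $s=5$ and $\deg W=8$. Then $W$ is the complete intersection of three members of $\Sigma$, and these span all the quadrics containing $W$. This contradicts $\dim\Sigma\neq3$.

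Suppose now that $Z$ has a component of dimension $\geq3$. It is a component of the intersection of two general members of $\Sigma$. Through each point of this intersection passes a line contained in it, since such lines are defined by four equations in $\bbP^4$. Choosing a point on our component and on no other, we find a line $\ell\subset Z$. Write the members of $\Sigma$ as $u_1l_1(y)+u_2l_2(y)+q(y)$, where $y\in\bbC^4$ and $\ell=\{y=0\}$. Then $Z\setminus\ell=Z(\varphi)\setminus Z(\varphi_0)$, where
$$\varphi:=(l_1,l_2,q)\colon\cO^{\oplus2}\oplus\cO(-1)\longrightarrow\Sigma^\ast\otimes\cO(1)$$
is a morphism on $\bbP^3$ and $\varphi_0$ is its restriction to $\cO^{\oplus2}$. The $3\times3$ minors of $\varphi$ have degree $4$, and the smaller minors have degree $\leq3$. If $\varphi$ or $\varphi_0$ had a non-ruled jumping surface, it would be an irreducible quartic, $\varphi$ would have generic rank $3$, and all the $3\times3$ minors would be constant multiples of one another. The image of $\varphi$ would then lie in a fixed $3$-dimensional subspace of $\Sigma^\ast$. A member of $\Sigma$ annihilating this subspace is zero, so again $\dim\Sigma=3$. Hence Lemma \ref{lem:linear} applies.

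For the last assertion, add to $\Sigma$ all the quadrics containing $\bbP^s\subset\bbP^5$.
\end{proof}

We now prove the theorem. In item (ii), a transverse section either has dimension $\leq1$ or is covered by Corollary \ref{cor:examples}(iv). So we may choose a point $x\in X_L$ at which $X$ and $\bbP(L^\perp)$ are not transverse. In item (i), we may assume $X_L\neq\emptyset$ and choose any $x\in X_L$.

By homogeneity, we may use the standard coordinates $(t,a,b)$ on $V=\bbC\oplus V_1\oplus V_2$ recalled below, in which $x=(1,0,0)$ and the embedded tangent space at $x$ is $\{b=0\}$. Then
$$L^\perp=\{(t,a+\sigma(b),b)\mid t\in\bbC,\ a\in A,\ b\in\Lambda\}$$
for some subspaces $A\subset V_1$ and $\Lambda\subset V_2$ and some linear map $\sigma\colon\Lambda\to V_1$. Non-transversality means that $\Lambda\neq V_2$. If $\Lambda$ is a hyperplane, then $\dim L=\dim X-\dim A+1$. Thus, in item (ii),
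\begin{equation}\label{eq:not3}
\text{if $\Lambda$ is a hyperplane, then }\dim A\neq3\,.
\end{equation}

\subsection*{The Grassmannians and the spinor tenfold}
For $\Gr(2,5)$ and $\Gr(2,6)$, let $Q=\bbC^3$ and $Q=\bbC^4$, respectively. We have $V_1=Q\oplus Q$ and $V_2=\wedge^2Q$, and the equations of $X$ are
$$tb=a_1\wedge a_2\,,\qquad a_1\wedge b=a_2\wedge b=0\,,\qquad b\wedge b=0\,.$$
Let $X':=\Gr(2,Q)$ and let $E$ be the sum of two copies of its universal quotient bundle. For $\Sp(5,10)$, let $Q=\bbC^5$. We have $V_1=\wedge^2Q$ and $V_2=\wedge^4Q\simeq Q^\ast$, and the equations are
$$2tb=a\wedge a\,,\qquad b\lrcorner a=0\,.$$
Let $X':=\bbP(Q^\ast)$ and let $E\simeq\Omega^1(2)$ be the bundle with fibers $\wedge^2Q/\!\wedge^2\!(\ker b)$. In all three cases, $E$ is a quotient of $V_1\otimes\cO_{X'}$.

The scheme $X_L\cap\{b=0\}$ is a cone over a linear section of $\bbP^1\times\bbP(Q)$ or, in the spinor case, of $\Gr(2,5)$. The former is good by Lemma \ref{lem:linear} with $B=\bbP^1$, and the latter will be good by item (i). On the locus $b\neq0$, the equations say that $b\in X'$ and that $a$ maps to zero in $E_b$, and they determine $t$. Hence
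$$X_L\cap\{b\neq0\}\simeq Z(\varphi)\setminus Z(\varphi_0)\,,\qquad\varphi\colon(A\otimes\cO_B)\oplus\cO_B(-1)\longrightarrow E|_B\,.$$
Here $B:=X'\cap\bbP(\Lambda)$, the map $\varphi$ is induced by $(a,b)\mapsto a+\sigma(b)$, and $\varphi_0$ is its restriction to $A\otimes\cO_B$. The scheme $B$ is a linear space or a quadric. If $\dim B\leq2$, we conclude by Lemma \ref{lem:linear}. In particular, this proves item (i).

In the remaining cases $\Lambda$ is a hyperplane and $E$ has rank $4$. Either $B=\bbP^3$ and $\det E=\cO(3)$, or $B$ is a normal quadric threefold and $\det E=\cO(2)$. The kernels of the maps $V_1\to E_b$, $b\in B$, have zero intersection and span $V_1$. In the Grassmannian case, this holds because the planes through a given vector, or inside a given hyperplane, form only a $\bbP^2$. In the spinor case, the intersection is $\wedge^2(\Lambda^\perp)=0$, and each decomposable bivector is killed by some $b\in B$. It follows that
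\begin{equation}\label{eq:two}
V_1\hookrightarrow H^0(B,E)\,,\qquad\Hom(E|_B,\cO_B)=0\,.
\end{equation}

By Lemma \ref{lem:linear}, it suffices to show that $\psi\in\{\varphi,\varphi_0\}$ has no non-ruled jumping surface. Suppose that $W$ is one. The columns of $\varphi$ are a basis of $A$, viewed as sections of $E$, and $\sigma$, viewed as a section of $E(1)$. Choose a maximal generically independent set of columns of $\psi$, and complete it to a generic basis of $E$ by adding elements of $V_1$. The determinant $\Delta$ of this basis is a nonzero section of $\det E$ or of $(\det E)(1)$, and it vanishes on $W$. By Lemma \ref{lem:degree}, we have $\deg W\geq4$ if $B=\bbP^3$, and $\deg W\geq6$ if $B$ is a quadric. Therefore the basis has the form $(s_1,s_2,s_3,\sigma)$, and the divisor of $\Delta$ is exactly $W$.

Suppose that one of the $s_j$, say $s_3$, is an added element. Then $s_1\wedge s_2\wedge\sigma$ vanishes on $W$, and $s\mapsto(s_1\wedge s_2\wedge s\wedge\sigma)/\Delta$ is a nonzero morphism $E|_B\to\cO_B$. This contradicts \eqref{eq:two}. Hence $s_1,s_2,s_3\in A$, the map $\psi=\varphi$ has generic rank $4$, and all its $4\times4$ minors are divisible by $\Delta$. By Cramer's rule, every $s\in A$ can be written as $\sum_jc_js_j+c\,\sigma$, with $c_j\in H^0(\cO_B)=\bbC$ and $c\in H^0(\cO_B(-1))=0$. By \eqref{eq:two}, we get $\dim A=3$, which contradicts \eqref{eq:not3}.

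\subsection*{The Lagrangian Grassmannian}
Here $V_1$ is the space of symmetric $3\times3$ matrices and $V_2=V_1\oplus\bbC$. Writing $b=(c,s)$, the equations of $X$ are
$$a^\#=tc\,,\qquad c^\#=sa\,,\qquad ac=ts\,\mathrm{Id}\,.$$
The part of $X_L$ where $b=0$ is a cone over a closed subset of the Veronese surface, so it is good. On the part where $s=0$ and $c\neq0$, the equations say that $c$ has rank one and $ac=0$, and they determine $t$. This part is of the form $Z(\varphi)\setminus Z(\varphi_0)$ over a closed subset of the Veronese surface, and is good by Lemma \ref{lem:linear}.

On the part where $s\neq0$, we have $a=c^\#/s$ and $t=\det(c)/s^2$. This part is thus isomorphic to $Z\setminus\{s=0\}$, where $Z\subset\bbP(\Lambda)$ is defined by the quadrics
$$q_\alpha:=\alpha\big(c^\#-s\,\sigma(c,s)\big)\,,\qquad\alpha\in A^\perp\subset V_1^\ast\,.$$
We may assume that $s$ is not identically zero on $\Lambda$. As $\dim\Lambda\leq6$, Lemma \ref{lem:quadrics} shows that $Z\cap\{s=0\}$ is good, and that $Z$ is good if $\dim\Lambda\leq5$.

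Finally, let $\dim\Lambda=6$. By diagonalizing $\alpha\neq0$, one sees that the quadratic form $c\mapsto\alpha(c^\#)$ has rank at least $3$. It cannot vanish on the hyperplane $\Lambda\cap\{s=0\}$ of the space of matrices $c$. So $\alpha\mapsto q_\alpha$ is injective, and the quadrics $q_\alpha$ span a space of dimension $6-\dim A$. This is different from $3$ by \eqref{eq:not3}. By Lemma \ref{lem:quadrics}, $Z$ is good, and Theorem \ref{thm:all} is proved. \qed

\end{document}
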